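\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\grad}{\overline{\nabla}}
\newcommand{\lap}{\overline{\Delta}}
\newcommand{\Hilbert}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Sharp Well-Posedness for 3D QG]{Sharp Well-Posedness for the 3D Quasi-Geostrophic System on a Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local existence and uniqueness of classical solutions to the inviscid quasi-geostrophic system in a cylinder, with the lateral boundary conditions of Novack and Vasseur. The data lie in H\"older spaces, the stratification is merely measurable, and the one condition imposed at the edges of the cylinder is necessary. We give a continuation criterion and identify the edge condition which keeps the velocity Lipschitz. Without it, smooth stream functions can leave $C^{1,1}$ instantly.
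\end{abstract}
\maketitle

\section{Introduction}

The quasi-geostrophic system models the slow motion of a rapidly rotating, stratified fluid. We study it in $Q=\Omega\times(0,h)$, where $\Omega\subset\mathbb{R}^2$ is a bounded domain with smooth connected boundary and outward normal $n$. We call $\partial\Omega\times[0,h]$ the \emph{wall}. For $\zeta\in\{0,h\}$, we call $\Omega\times\{\zeta\}$ a \emph{lid} and $\partial\Omega\times\{\zeta\}$ an \emph{edge}. Points of $Q$ are written $(x,z)$, and $\grad$, $\grad^\perp$, $\lap$ act in $x=(x_1,x_2)$. Given a stratification $\lambda(z)$, set $\mathcal{L}=\lap+\partial_z(\lambda\partial_z)$. The equations are
\[
\begin{dcases}
(\partial_t+u\cdot\grad)(F+\beta_0x_2)=0 & \text{in } Q\\
(\partial_t+u\cdot\grad)G_\zeta=0 & \text{on } \Omega\times\{\zeta\},\ \zeta=0,h\\
F|_{t=0}=f,\quad G_\zeta|_{t=0}=g_\zeta,
\end{dcases}\qquad (QG)
\]
where $u=\grad^\perp\Psi$ and at each time
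\[
\begin{dcases}
\mathcal{L}\Psi=F & \text{in } Q\\
\lambda\partial_\nu\Psi=G_\zeta & \text{on } \Omega\times\{\zeta\},\ \zeta=0,h\\
\Psi(x,z)=\Psi(z) & \text{on the wall}\\
\int_{\partial\Omega}\partial_n\Psi(\cdot,z)=j(z) & \text{on } [0,h].
\end{dcases}\qquad (E)
\]
Here $\partial_\nu=\mp\partial_z$ is the outward derivative on the lids. The circulation $j$ is a datum independent of time, while the wall values of $\Psi$ are unknown. Solvability of $(E)$ requires
\begin{equation}\label{balance}
\int_Qf=\sum_\zeta\int_\Omega g_\zeta+\int_0^hj.
\end{equation}
Up to constant factors in $g$ and $j$, this is the model of Novack and Vasseur \cite{nv1}, who constructed global weak solutions. In \cite{nv2} they built classical solutions $\Psi\in L^\infty_tH^{5.5}$ for a short time. They assume that $f,g,j\in H^4$, that $f$ and $g$ vanish near the edges, that $\lambda\in C^5$, and that $j'$, $j'''$, $\lambda'$, $\lambda''$, $\lambda'''$ vanish at $z=0,h$.

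Our main result replaces these restrictions at the edges by a necessary and sufficient condition. A \emph{bounded weak solution} is one for which $F$, $G$ and $\nabla\Psi$ are bounded (Definition \ref{weak}).

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $\beta_0\in\mathbb{R}$, and assume that
\begin{enumerate}
\item $\lambda$ is measurable and $1/\Lambda\le\lambda\le\Lambda$ for some $\Lambda$;
\item $f\in C^\alpha(\bar Q)$, $g_0,g_h\in C^{1,\alpha}(\bar\Omega)$ and $j\in\Lip[0,h]$ satisfy \eqref{balance}.
\end{enumerate}
Then $(QG)$ has a bounded weak solution on some time interval if and only if each $g_\zeta$ is constant on $\partial\Omega$. In that case there is a solution on an interval $[0,T^*)$, where
\[
T^*\ge c(\Omega,h,\lambda,\alpha)\left(\|f\|_{C^\alpha}+\|g\|_{C^{1,\alpha}}+\|j\|_{\Lip}+|\beta_0|\right)^{-1},
\]
with the following properties.
\begin{enumerate}[label=(\alph*)]
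\item $F\in C([0,T^*);C^\gamma(\bar Q))$ and $G\in C([0,T^*);C^{1,\gamma}(\bar\Omega))$ for every $\gamma<\alpha$.
\item The solution is classical: $\grad\Psi$ and $\lambda\partial_z\Psi$ are continuous on $\bar Q\times[0,T^*)$, $\grad^2\Psi$ and $\partial_z(\lambda\partial_z\Psi)$ are continuous off the wall, and $(E)$ and the equations for $G$ hold pointwise. The quantity $F+\beta_0x_2$ is constant along trajectories, and its equation holds pointwise if $\grad f$ is continuous in $Q$.
\item Every bounded weak solution with the same data agrees with it as long as both exist.
\item If $T^*<\infty$, then $\int_0^{T^*}\|\grad G(t)\|_{L^\infty}\,dt=\infty$. In particular, $T^*=\infty$ when $g_0$ and $g_h$ are constants.
\end{enumerate}
\end{theorem}

For smooth $\lambda$, this covers every initial stream function in $C^{2,\alpha}(\bar Q)$ whose velocity is tangent to the wall. In this generality the velocity need not stay Lipschitz. The next theorem determines the boundary data for which it does so regardless of $f$. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

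\begin{theorem}\label{dichotomy}
Let the data be as in Theorem \ref{main}, with each $g_\zeta$ constant on $\partial\Omega$ and $\lambda j'\in C^\alpha[0,h]$. Consider the condition
\begin{equation}\label{flat}
\grad g_\zeta=0\ \text{ on }\partial\Omega\qquad\text{and}\qquad(\lambda j')(\zeta)=0.
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item If \eqref{flat} holds for $\zeta=0$ and $\zeta=h$, then $\|F\|_{C^\alpha}$, $\|G\|_{C^{1,\alpha}}$, $\|u\|_{\Lip(\bar Q)}$ and $\sup_z\|u(\cdot,z)\|_{C^{1,\alpha}(\bar\Omega)}$ are bounded on $[0,T]$ for every $T<T^*$.
\item If \eqref{flat} fails for some $\zeta$, there is $\varphi\in C_c^\infty(\Omega)$ of mean zero with the following property. For all $\eta\in\mathbb{R}$ with at most one exception, the solution with data $(f+\eta\varphi,g,j)$ satisfies
\[
\liminf_{d(x)\to0}\frac{|\grad u(x,\zeta,t)|}{\log(1/d(x))}>0\qquad\text{for all sufficiently small }t>0.
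\]
\end{enumerate}
\end{theorem}

The data of \cite{nv2} fall under (i). That paper leaves open whether the weaker ``full compatibility'' conditions of \cite[Definition 2.3]{nv2} are propagated in time. Part (ii) shows that they are not. Indeed, let $\lambda=1$, let $(e_1,\lambda_1)$ be the first Dirichlet eigenpair of $\Omega$, and take
\[
\Psi|_{t=0}=e_1(x)\cosh(\sqrt{\lambda_1}z)+\eta\psi(x),\qquad \lap\psi=\varphi,\quad\psi|_{\partial\Omega}=0.
\]
This function is in $C^\infty(\bar Q)$ and its data are fully compatible. Yet for all $\eta$ but one, $\Psi(t)$ is not in $C^{1,1}(\bar Q)$, and hence not in $H^{5.5}(Q)$, for small $t>0$.

The range of exponents in Theorem \ref{main}(a) is also optimal.

\begin{theorem}\label{loss}
For any $\Omega,h,\lambda,\beta_0$ and $\alpha$, there are data as in Theorem \ref{main} whose solution satisfies $F(t)\notin C^\alpha(\bar Q)$ and $G_0(t)\notin C^{1,\alpha}(\bar\Omega)$ for all small $t>0$.
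\end{theorem}

We do not decide whether $T^*$ can be finite. Already for $f=0$, $\beta_0=0$, this is a version of the global regularity problem for the surface quasi-geostrophic (SQG) equation.

\subsection{Previous Results}
Without a wall, global classical solutions with $g=0$ were obtained by Bourgeois and Beale \cite{bb}, and global weak solutions with general $g$ by Puel and Vasseur \cite{pv}. Chen \cite{chen} studied multi-layer models in bounded domains. For the present model with nonconstant $g$, the strongest earlier results we know are those of \cite{nv1,nv2}.

The closest related work concerns SQG with a Dirichlet condition on the stream function, which is a different boundary condition from that in $(E)$. Constantin and Nguyen \cite{cn} proved local well-posedness in $H^1_0\cap W^{2,p}$, $p>2$. On the half-plane, Jeong, Kim and Miura \cite{jkm} proved well-posedness in $C^{2,\beta}$ and showed that smooth data can leave $W^{3,\infty}$. In those results the velocity is Lipschitz. The circulation condition produces a singularity one derivative earlier.

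Several of our tools have precedents. Zlato\v{s} \cite{zlatos} and Jeong, Kim and Yao \cite{jky} treated generalized SQG on the half-plane by using that a singular normal derivative of the tangential velocity multiplies only a tangential derivative of the scalar. Estimates with a decreasing regularity index go back to Bahouri and Chemin \cite{bc}. We combine these ideas so that the rate of decrease is arbitrarily small. Uniqueness follows Yudovich's method \cite{yud} in the energy norm, as in the work of Azzam and Bedrossian \cite{ab} on active scalars. Criterion (d) is the analogue of those in \cite{bkm,cmt}.

Section 2 splits the velocity into a regular field and a shear along the wall. Section 3 proves a transport estimate for such fields and deduces Theorem \ref{main}. Section 4 proves Theorems \ref{dichotomy} and \ref{loss}. The appendix derives the semigroup bounds we use from classical kernel estimates.

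\section{The Elliptic Problem}

\subsection{A Model Case}
Let $\lambda=1$ and replace $Q$ by the quarter space $\{d>0,\ z>0\}$. The harmonic function
\[
\Phi=\operatorname{Re}\left((d+iz)^2\log(d+iz)\right)
\]
satisfies $\partial_z\Phi=0$ on $z=0$ and $-\partial_d\Phi=\pi z$ on $d=0$. These data are smooth, but $\partial_d^2\Phi=\log(d^2+z^2)+3$ is unbounded. However, the velocity of $\Phi$ is parallel to the wall and does not vary along the edge. We will show that the singular part of the velocity is always a shear of this kind.

\subsection{Definitions and Known Estimates}
Fix $b\in C^\infty(\bar\Omega)$, positive in $\Omega$ and equal to $d$ near $\partial\Omega$. Set
\[
\tau=\grad^\perp b,\qquad \ell(r)=\log(e+1/r),\qquad p_t(r)=(\pi t)^{-1/2}e^{-r^2/4t}.
\]
Note that $r\ell(r)$ is increasing. H\"older seminorms are taken over pairs of points at distance at most $1$, so they increase with the exponent. Constants may depend on $\Omega$, $h$, $\lambda$, and are uniform when H\"older exponents range over a compact subinterval of $(0,1)$. In this section $t$ is only a semigroup parameter.

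\begin{definition}
A triple $(F,G,j)\in C^\gamma(\bar Q)\times C^{1,\gamma}(\bar\Omega)^2\times\Lip[0,h]$ is \emph{$\gamma$-admissible} if it satisfies \eqref{balance} and each $G_\zeta$ is constant on $\partial\Omega$. We write
\[
N_\gamma=N_\gamma(F,G)=\|F\|_{C^\gamma}+\|G\|_{C^{1,\gamma}}+\|j\|_{\Lip}+|\beta_0|,
\]
and define $N_0$ in the same way with $\|F\|_{L^\infty}$ and $\|G\|_{C^1}$.
\end{definition}

Following \cite{nv1}, but keeping the constants, let $\Hilbert$ be the closure in $H^1(Q)$ of the Lipschitz functions whose wall values depend only on $z$. We say that $\Psi\in\Hilbert$ solves $(E)$ if for all $\phi\in\Hilbert$
\begin{equation}\label{var}
\B(\Psi,\phi):=\int_Q\left(\grad\Psi\cdot\grad\phi+\lambda\partial_z\Psi\partial_z\phi\right)=-\int_QF\phi+\sum_\zeta\int_\Omega G_\zeta\phi(\cdot,\zeta)+\int_0^hj\,\phi|_{\rm wall}.
\end{equation}
Under \eqref{balance} there is a solution, unique up to a constant, which we fix by $\int_Q\Psi=0$ when needed. If $\Psi\in\Hilbert$ has $\grad\Psi\in C(\bar Q)$ and satisfies \eqref{var} for $\phi$ vanishing on the wall, then it solves $(E)$ with $j$ equal to its \emph{flux} $\int_{\partial\Omega}\partial_n\Psi$. To see this, test with $c(z)\min(b/\eta,1)$ and let $\eta\to0$.

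Let $B=\partial_z(\lambda\partial_z)$ with Neumann conditions on $(0,h)$. The semigroup $S_t=e^{tB}$ preserves constants and has a positive symmetric kernel $q_t(z,z')$. For all $t>0$,
\begin{gather}
q_t+\sqrt t\,|\partial_zq_t|+t|\partial_tq_t|\lesssim(1+t^{-1/2})e^{-|z-z'|^2/Ct},\qquad q_t(z,z)\gtrsim t^{-1/2},\label{q}\\
\sqrt t\,\|\partial_zS_t\phi\|_\infty+t\|\partial_tS_t\phi\|_\infty\lesssim t^{\gamma/2}\|\phi\|_{C^\gamma},\qquad\int_0^\infty|\partial_zq_t(z,\zeta)|e^{-ct}\,dt\lesssim1.\label{S}
\end{gather}
In \eqref{S} we allow $\gamma=0$ and $\gamma=1$, meaning the supremum and Lipschitz norms. Let $P_t$ be the Dirichlet heat semigroup of $\Omega$. For bounded $\phi$, for $G$ vanishing on $\partial\Omega$, and for $0\le\gamma<1$,
\begin{align}
\|P_t\phi\|_{C^m}&\lesssim t^{-m/2}e^{-ct}\|\phi\|_\infty,&&m=0,1,2,\label{P1}\\
\|\partial_tP_tG\|_{C^m}&\lesssim t^{(\gamma-1-m)/2}e^{-ct}\|G\|_{C^{1,\gamma}},&&m=0,1,2,\label{P2}\\
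\|P_tG\|_{C^m}&\lesssim t^{(1-m)/2}e^{-ct}\|G\|_{C^1},&&m=1,2.\label{P3}
\end{align}
These five estimates are justified in the appendix.

\subsection{Regularity Up to the Wall}

\begin{theorem}[\textbf{Structure of the Velocity}]\label{structure}
Let $0<\gamma<1$, and let $\Psi$ solve $(E)$ with $\gamma$-admissible data. Then
\begin{equation}\label{split}
\grad^\perp\Psi=v(x,z)+\sigma(b(x),z)\,\tau(x),
\end{equation}
where $v$ and $\sigma=\sigma(r,z)$, $r\ge0$, are continuous and depend linearly on the data. The field $v$ is horizontal, divergence-free and tangent to the wall, and
\begin{gather}
|\sigma|\lesssim N_0,\qquad|\partial_r\sigma|+|\partial_z\sigma|\lesssim N_0\,\ell(r),\qquad|\partial_r^2\sigma|\lesssim N_0/r,\label{sigma}\\
\|v\|_\infty\lesssim N_0,\qquad\|v\|_{\Lip(\bar Q)}\lesssim N_0\log(e+N_\gamma/N_0),\qquad\sup_z\|v(\cdot,z)\|_{C^{1,\gamma}}\lesssim N_\gamma.\label{v}
\end{gather}
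Moreover, $\lambda\partial_z\Psi$ is continuous on $\bar Q$ and bounded by $CN_\gamma$.
\end{theorem}

\begin{proof}
Subtract from $\Psi$ a function $m(z)$ with $\lambda m'$ affine, chosen so that $G_\zeta=0$ on $\partial\Omega$. This changes $F$ and $G_\zeta$ by constants of size $O(N_0)$ and does not change $j$ or the velocity. In Step 1 we solve the problem with zero wall values, and in Step 2 we estimate its flux. Step 3 constructs a wall layer, which Step 4 uses to correct the flux.

\smallskip\noindent\emph{Step 1: Zero wall values.}
Expanding in eigenfunctions of $\lap$ and $B$ shows that the variational solution with data $F,G$ which vanishes on the wall is
\[
D=D(F,G)=\int_0^\infty w_t\,dt,\qquad w_t=-P_tS_tF+\sum_\zeta q_t(z,\zeta)P_tG_\zeta.
\]
By \eqref{q}, \eqref{P1} and \eqref{P3}, $\|w_t(\cdot,z)\|_{C^m}\lesssim N_0t^{-m/2}e^{-ct}$ for $m=1,2$. So $\grad D$ is continuous on $\bar Q$ and bounded by $CN_0$; for this it suffices that $F$ be continuous. Splitting the integral at $t=|x-y|^2$ gives
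\begin{equation}\label{loglip}
|\grad D(x,z)-\grad D(y,z)|\lesssim N_0|x-y|\,\ell(|x-y|).
\end{equation}
Since $\lap P_t=\partial_tP_t$, an integration by parts in $t$ yields
\[
\lap D=F+\int_0^\infty K_t\,dt,\qquad K_t=P_t\partial_tS_tF+\sum_\zeta q_t(z,\zeta)\partial_tP_tG_\zeta.
\]
By \eqref{q}--\eqref{P2}, $\|K_t\|_\infty+\sqrt t\|\grad K_t\|_\infty\lesssim N_\gamma t^{\gamma/2-1}e^{-ct}$. The same splitting gives $\|\lap D(\cdot,z)\|_{C^\gamma}\lesssim N_\gamma$. The Schauder estimate for the Dirichlet Laplacian in $\Omega$ \cite[Chapter 6]{gt} then gives
\[
\sup_z\|D(\cdot,z)\|_{C^{2,\gamma}(\bar\Omega)}\lesssim N_\gamma.
\]
Compare $\grad^2D$ with difference quotients of $\grad D$ at scale $r\le1$. By \eqref{loglip}, $\|\grad^2D\|_\infty\lesssim N_0\ell(r)+N_\gamma r^\gamma$, and we choose $r^\gamma=N_0/N_\gamma$. For the vertical derivative, \eqref{S}, \eqref{P1} and \eqref{P3} give
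\[
\|\partial_z\grad D\|_\infty\lesssim N_0+\int_0^\infty\min(N_0,N_\gamma t^{\gamma/2})e^{-ct}\,\frac{dt}t\lesssim N_0\log(e+N_\gamma/N_0).
\]
Thus $\grad^\perp D$ satisfies \eqref{v}. By interpolation $\grad^2D$ is continuous on $\bar Q$. Hence $\lambda\partial_zD=-G_0+\int_0^z(F-\lap D)$ is continuous and bounded by $CN_\gamma$.

\smallskip\noindent\emph{Step 2: The flux.}
Let $\Z$ be the space of $k\in C[0,h]$ for which
\[
\|k\|_\Z=\|k\|_\infty+\sup_{s>0}\sqrt s\,\|\partial_sS_sk\|_\infty
\]
is finite. By \eqref{S}, only $s\le1$ matters, and $\Lip[0,h]\subset\Z$. The semigroup property and \eqref{S} give $\|\partial_z\partial_sS_sk\|_\infty\lesssim\|k\|_\Z/s$. Therefore
\begin{equation}\label{Zk}
\|k-S_tk\|_\infty\lesssim\sqrt t\,\|k\|_\Z,\qquad\|\partial_zS_tk\|_\infty\lesssim\ell(t)\|k\|_\Z.
\end{equation}
In particular $\Z$ embeds compactly in $C[0,h]$.

Let $J=J(F,G)$ be the flux of $D$, and put
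\[
\phi_t(z)=\int_{\partial\Omega}\partial_nP_tF(\cdot,z),\qquad m_\zeta(t)=\int_{\partial\Omega}\partial_nP_tG_\zeta.
\]
Then $J=\int_0^\infty\big(-S_t\phi_t+\sum_\zeta m_\zeta(t)q_t(\cdot,\zeta)\big)dt$, so
\begin{equation}\label{dJ}
\partial_sS_sJ=\int_0^\infty\Big(-\partial_sS_{s+t}\phi_t+\sum_\zeta m_\zeta(t)\,\partial_sq_{s+t}(\cdot,\zeta)\Big)dt.
\end{equation}
For $s\le1$ the integrand is at most $Ct^{-1/2}(s+t)^{-1}(\|F\|_\infty+\|G\|_{C^1})$. Consequently, for all continuous $F$,
\begin{equation}\label{JZ}
\|J(F,G)\|_\Z\lesssim\|F\|_\infty+\|G\|_{C^1}.
\end{equation}

\smallskip\noindent\emph{Step 3: The wall layer.}
For $k\in C[0,h]$ define
\[
\Phi(r,\cdot)=(1-B)^{-1/2}e^{-r\sqrt{1-B}}k=\int_0^\infty p_t(r)e^{-t}S_tk\,dt,\qquad\sigma=\partial_r\Phi.
\]
Then $(\partial_r^2+B)\Phi=\Phi$. The measure $-\partial_rp_t(r)\,dt$ is the dilation by $r^2$ of a fixed probability measure on $(0,\infty)$. Hence $|\sigma|\le\|k\|_\infty$, and $\sigma$ is continuous with $\sigma(0,\cdot)=-k$. If $k\in\Z$, then \eqref{Zk} gives $|\partial_z\sigma|\lesssim\|k\|_\Z\ell(r)$, and shows that $\lambda\partial_z\Phi$ is continuous and bounded by $C\|k\|_\Z$. Since $\partial_r^2p_t=\partial_tp_t$,
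\begin{equation}\label{dsigma}
\partial_r\sigma=-\int_0^\infty p_t(r)\,\partial_t(e^{-t}S_tk)\,dt.
\end{equation}
Here $|\partial_t(e^{-t}S_tk)|\lesssim\|k\|_\Z t^{-1/2}e^{-t/2}$. It follows that $|\partial_r\sigma|\lesssim\|k\|_\Z\ell(r)$ and $|\partial_r^2\sigma|\lesssim\|k\|_\Z/r$.

For any $k\in C[0,h]$, the eigenfunction expansion in $z$ shows that $\Phi(b(x),z)$ lies in $\Hilbert$ and has zero data on the lids. Its flux is $|\partial\Omega|k$, and
\[
\mathcal{L}\big(\Phi(b,z)\big)=R_k:=(|\grad b|^2-1)\,\partial_r^2\Phi+(\lap b)\,\sigma+\Phi.
\]
The first coefficient vanishes near the wall. For $r$ bounded away from zero, all the functions $\partial_r^m\Phi$ and $\partial_z\partial_r^m\Phi$ are $O(\|k\|_\infty)$. Also, the gradient bound on $\sigma$ implies
\begin{equation}\label{sigmamod}
|\sigma(r,z)-\sigma(r',z')|\lesssim\|k\|_\Z\,\delta\,\ell(\delta),\qquad\delta=|r-r'|+|z-z'|,
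\end{equation}
as one sees by first increasing $r$ and $r'$ by $\delta$. Thus $R_k$ is continuous, $\|R_k\|_\infty\lesssim\|k\|_\infty$, and $\|R_k\|_{C^\gamma}\lesssim\|k\|_\Z$.

\smallskip\noindent\emph{Step 4: Matching the circulation.}
The function $\Phi(b,z)-D(R_k,0)$ solves $(E)$ with data $(0,0,\mathcal{M}k)$, where
\[
\mathcal{M}k=|\partial\Omega|k-J(R_k,0).
\]
By \eqref{JZ}, $k\mapsto J(R_k,0)$ is compact on $C[0,h]$, so $\mathcal{M}$ is Fredholm of index zero. Its range consists of functions of mean zero, by \eqref{var} with $\phi=1$. If $\mathcal{M}k=0$, then $\Phi(b,z)-D(R_k,0)$ is constant. Its wall value $(1-B)^{-1/2}k$ is then constant, and so is $k$. The kernel therefore has dimension at most one. We conclude that $\mathcal{M}$ maps onto the functions of mean zero and has a bounded linear right inverse there.

By \eqref{balance}, $j-J(F,G)$ has mean zero. Solve $\mathcal{M}k=j-J(F,G)$ with $\|k\|_\infty\lesssim N_0$. This equation reads
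\begin{equation}\label{k}
|\partial\Omega|k=j-J(F-R_k,G),
\end{equation}
so \eqref{JZ} gives $\|k\|_\Z\lesssim N_0$. Up to a constant, $\Psi=D(F-R_k,G)+\Phi(b,z)$. The theorem follows from Steps 1 and 3 with $v=\grad^\perp D(F-R_k,G)$.
\end{proof}

\subsection{Behavior at the Edges}
We first prove the necessity statement in Theorem \ref{main}.

\begin{lemma}\label{necessary}
If $(E)$ has a Lipschitz solution, with $F$ bounded and $G$ Lipschitz, then each $G_\zeta$ is constant on $\partial\Omega$.
\end{lemma}

\begin{proof}
Fix $\zeta$. Let $\omega\in C^\infty(\bar\Omega)$ be supported in a collar where $b=d$, with $\int_{\partial\Omega}\omega=0$. For $0<\eta<1$ put
\[
\Theta(r,z)=-\int_\eta^1\partial_rp_t(r)\,q_t(z,\zeta)\,dt\ge0.
\]
Then $\Theta(0,z)=0$, $\lambda\partial_z\Theta=0$ at $z=0,h$, and $(\partial_r^2+B)\Theta=\partial_rp_\eta\,q_\eta-\partial_rp_1\,q_1$. By \eqref{q}, uniformly in $\eta$,
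\[
\int_0^h\!\!\int_0^\infty\left(\Theta+r|\nabla\Theta|+r|(\partial_r^2+B)\Theta|\right)dr\,dz\lesssim1.
\]
Use $\phi=\omega\,\Theta(b,z)$ in \eqref{var}, and let $c(z)$ be the wall value of $\Psi$. The term $\B(\Psi-c,\phi)=-\int_Q(\Psi-c)\mathcal{L}\phi$ stays bounded as $\eta\to0$, because $|\Psi-c|\le Cd$. So does $\B(c,\phi)$, because $\int_{\{d=r\}}\omega=O(r)$. The terms involving $F$ and the opposite lid are bounded as well. The remaining term is
\[
\int_\Omega G_\zeta\phi(\cdot,\zeta)=\Big(\int_{\partial\Omega}\omega G_\zeta\Big)\int_\eta^1p_t(0)q_t(\zeta,\zeta)\,dt+O(1).
\]
The last integral is at least $c\log(1/\eta)$. Hence $\int_{\partial\Omega}\omega G_\zeta=0$ for every such $\omega$.
\end{proof}

When $\lambda j'$ is continuous, define the \emph{edge defects}
\[
\kappa_0=\int_{\partial\Omega}\partial_nG_0+(\lambda j')(0),\qquad\kappa_h=\int_{\partial\Omega}\partial_nG_h-(\lambda j')(h).
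\]
They decide whether the logarithm in \eqref{sigma} is present.

\begin{prop}\label{edge}
In Theorem \ref{structure}, assume also that $\lambda j'\in C^\gamma$, and let $N'=N_\gamma+\|\lambda j'\|_{C^\gamma}$. Then
\begin{equation}\label{lower}
-\operatorname{sgn}(\kappa_\zeta)\,\partial_r\sigma(r,\zeta)\ge c|\kappa_\zeta|\,\ell(r)-CN',\qquad0<r\le1.
\end{equation}
If $\kappa_0=\kappa_h=0$, then $u=\grad^\perp\Psi$ satisfies $\|u\|_{\Lip(\bar Q)}+\sup_z\|u(\cdot,z)\|_{C^{1,\gamma}}\lesssim N'$.
\end{prop}

\begin{proof}
We keep the notation of the proof of Theorem \ref{structure}. Let $0<s\le1$, and write $\equiv$ for equality up to $O(N's^{(\gamma-1)/2})$, uniformly in $z$. With $\mu=\lambda j'$, integration by parts and \eqref{q} give
\begin{align*}
\partial_sS_sj(z)&=-\int_0^h\partial_{z'}q_s(z,z')\big(\mu(z')-\mu(z)\big)dz'+\mu(z)\big(q_s(z,0)-q_s(z,h)\big)\\
&\equiv\mu(0)q_s(z,0)-\mu(h)q_s(z,h).
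\end{align*}
Next consider \eqref{dJ} with $F-R_k$ in place of $F$. We have $\|\phi_t\|_{C^\gamma}\lesssim N't^{-1/2}$, so by \eqref{S} the first term contributes at most
\[
CN'\int_0^\infty t^{-1/2}(s+t)^{\gamma/2-1}\,dt\equiv0.
\]
By \eqref{P2}, $m_\zeta(t)=\int_{\partial\Omega}\partial_nG_\zeta+O(N't^{\gamma/2})$. The error contributes at most $CN'\int_0^1t^{\gamma/2}(s+t)^{-3/2}dt\equiv0$ on $t\le1$, and the whole range $t\ge1$ contributes $O(N')$. Since $\int_0^1\partial_sq_{s+t}\,dt=q_{s+1}-q_s$, we obtain from \eqref{k}
\begin{equation}\label{kexp}
|\partial\Omega|\,\partial_sS_sk\equiv\sum_\zeta\kappa_\zeta\,q_s(\cdot,\zeta).
\end{equation}
Inserting this in \eqref{dsigma} gives
\[
\partial_r\sigma(r,z)=-\sum_\zeta\frac{\kappa_\zeta}{|\partial\Omega|}\int_0^1p_t(r)q_t(z,\zeta)\,dt+\theta(r,z),
\]
where $\theta$ is the integral of $p_t(r)$ against a function of size $O(N't^{(\gamma-1)/2}e^{-t/2})$. Thus $|\theta|\lesssim N'$ and $|\partial_r\theta|\lesssim N'r^{\gamma-1}$. As $q_t(\zeta,\zeta)\gtrsim t^{-1/2}$ and $q_t(0,h)\lesssim1$, \eqref{lower} follows.

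If both defects vanish, then $\partial_r\sigma=\theta$ is bounded in $C^\gamma$ in the variable $r$. In addition, \eqref{kexp} and \eqref{S} give $\|\partial_z\partial_sS_sk\|_\infty\lesssim N's^{\gamma/2-1}$. Hence $\partial_zS_tk$ and $\partial_z\sigma$ are $O(N')$. We conclude by \eqref{split} and \eqref{v}.
\end{proof}

\section{Construction of a Classical Solution}

From now on $t$ is time, and all H\"older exponents lie in $[\alpha/8,\alpha]$.

\begin{definition}\label{weak}
A \emph{bounded weak solution} on $[0,T]$ is a measurable triple $(F,G,\Psi)$ with $F$, $G$, $\nabla\Psi$ bounded, such that for every $t$ the function $\Psi(t)$ solves $(E)$ and
\begin{gather*}
\int_Q(F(t)-f)\phi=\int_0^t\!\!\int_Q(F+\beta_0x_2)\,u\cdot\grad\phi,\\
\int_\Omega(G_\zeta(t)-g_\zeta)\phi(\cdot,\zeta)=\int_0^t\!\!\int_\Omega G_\zeta\,(u\cdot\grad\phi)(\cdot,\zeta)
\end{gather*}
for all smooth, and hence all Lipschitz, $\phi$ on $\bar Q$. On a lid, $u$ means $\grad^\perp(\Psi(\cdot,\zeta))$.
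\end{definition}

The key to the construction is that transport by a field of the form \eqref{split} loses H\"older regularity as slowly as we wish. The rate $\varepsilon$ below is arbitrary.

\begin{lemma}[\textbf{Transport}]\label{transport}
Let $0<\varepsilon\le1$. Let $0\le a\le A$ and $H$ be bounded measurable functions on $[0,T]$, and suppose that
\[
\gamma(t)=\gamma(0)-\varepsilon\int_0^ta
\]
stays in $[\alpha/8,\alpha]$. Let $u=v+\sigma(b,z,t)\tau$, where $v$ and $\sigma$ are continuous, $v$ is horizontal, divergence-free and tangent to the wall, and
\begin{gather*}
|\sigma|\le a,\qquad|\partial_r\sigma|+|\partial_z\sigma|\le a\,\ell(r),\qquad|\partial_r^2\sigma|\le a/r,\\
\|v\|_{\Lip(\bar Q)}\le A,\qquad\sup_z\|v(\cdot,z)\|_{C^{1,\gamma(t)}}\le H.
\end{gather*}
Let $(f,g,j)$ be $\gamma(0)$-admissible, and let $F+\beta_0x_2$ and $G$ be transported by $u$ from these data. Then $(F(t),G(t),j)$ is $\gamma(t)$-admissible and $N_{\gamma(t)}(F(t),G(t))\le y(t)$, where
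\[
y(0)=C_\varepsilon N_{\gamma(0)}(f,g),\qquad y'=C_\varepsilon\left(Ay+H\|\grad G\|_\infty\right).
\]
The constant $C_\varepsilon\ge1$ depends only on $\varepsilon$, $\alpha$, $\Omega$ and $h$.
\end{lemma}

\begin{proof}
As in \eqref{sigmamod}, $u$ is log-Lipschitz. It therefore has a unique flow, which preserves $z$, area and the wall. This preserves \eqref{balance} and the boundary values of $G$. Let
\begin{equation}\label{ueta}
u^\eta=v+\sigma(b+\eta,z,t)\,\tau,\qquad\eta>0.
\end{equation}
These fields satisfy the same hypotheses and converge uniformly to $u$, so their flows converge uniformly by Osgood's lemma. The asserted estimate for $u^\eta$ bounds the transported functions in $C^{\alpha/8}\times C^{1,\alpha/8}$ uniformly in $\eta$. They then converge in $C^0\times C^1$, and the estimate passes to the limit.

It thus suffices to treat $u^\eta$, and we drop $\eta$ from the notation. Now $u$ is Lipschitz in space, and on $[0,t]$ it is bounded in $C^{1,\gamma(t)}$ in $x$. So $N(t):=N_{\gamma(t)}(F(t),G(t))$ is a bounded function. Put
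\[
\Xi=AN+H\|\grad G\|_\infty,\qquad I(t)=N(0)+\int_0^t\Xi.
\]
By Gr\"onwall's inequality, it is enough to prove $N(t)\le C_\varepsilon I(t)$.

\smallskip\noindent\emph{Step 1: An adapted distance.}
For distinct trajectories $(x(t),z)$ and $(x'(t),z')$ and a constant $M\ge1$, let
\[
\delta=|b(x)-b(x')|+|z-z'|,\qquad\rho=\frac{|x-x'|+M\delta}{M'},\qquad L=\log\frac1\rho.
\]
Here the constant $M'\ge M$ is so large that always $L\ge1$. Then $\rho$ is comparable to the Euclidean distance, with constants depending on $M$. The shear does not change $b$, since $u\cdot\grad b=v\cdot\grad b$. Therefore $|\dot\delta|\le C_MA\rho$. Also
\[
\Big|\frac{d}{dt}|x-x'|\Big|\le C_MA\rho+Ca\,\delta\,\ell(\delta),\qquad\delta\,\ell(\delta)\le\frac{M'\rho}{M}\,\ell(\rho)\le\frac{2M'\rho L}{M}.
\]
Hence $|\dot\rho|\le(C_MA+C_0aL/M)\rho$, with $C_0$ independent of $M$. Choose $M=\max(1,2C_0/\varepsilon)$. Since $\dot\gamma=-\varepsilon a$,
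\begin{equation}\label{damp}
\frac{d}{dt}\rho^{-\gamma}\le\Big(C_\varepsilon A-\frac\varepsilon2aL\Big)\rho^{-\gamma}.
\end{equation}
For a function $\phi$ write $Y_\phi=|\phi(x,z,t)-\phi(x',z',t)|\rho^{-\gamma(t)}$. For $\phi=F+\beta_0x_2$ the numerator is constant, so $\dot Y_\phi\le C_\varepsilon\Xi$. The supremum norms of $F+\beta_0x_2$ and $G$ are conserved. Thus $\|F\|_{C^{\gamma(t)}}+\|G\|_\infty\le C_\varepsilon I(t)$.

\smallskip\noindent\emph{Step 2: The tangential derivative.}
Work on one lid, and set $W=\grad G_\zeta$ and $V=\tau\cdot W$. The fields $\tau$ and $\sigma(b)\tau$ commute, since $\tau\cdot\grad b=0$. So the shear is absent from the right side of
\[
(\partial_t+u\cdot\grad)V=(v\cdot\grad\tau-\tau\cdot\grad v)\cdot W.
\]
That right side has $C^\gamma$ norm at most $C\Xi$. By \eqref{damp}, $\dot Y_V\le C_\varepsilon\Xi$. As $V=0$ on $\partial\Omega$, we obtain
\begin{equation}\label{V}
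|V(x)-V(x')|\le C_\varepsilon I|x-x'|^\gamma,\qquad|V|\le C_\varepsilon I\,b^\gamma.
\end{equation}

\smallskip\noindent\emph{Step 3: The full gradient.}
We have
\[
(\partial_t+u\cdot\grad)W_i=-(\partial_iv+\sigma\,\partial_i\tau)\cdot W-\Sigma_i,\qquad\Sigma=\partial_r\sigma(b)\,V\,\grad b.
\]
The first term is bounded by $C\Xi$ in $C^\gamma$. By \eqref{V}, $|\Sigma|\le C_\varepsilon aI\,b^\gamma\ell(b)$. We claim that, with $s=|x-x'|$,
\begin{equation}\label{Sigma}
|\Sigma(x)-\Sigma(x')|\le C_\varepsilon aI\,s^\gamma\ell(s).
\end{equation}
Assume $b(x')\le b(x)$. If $b(x)\le2\|b\|_{\Lip}s$, the pointwise bound proves the claim. Otherwise $b(x')\ge b(x)/2\gtrsim s$, so that
\[
|\partial_r\sigma(b(x))-\partial_r\sigma(b(x'))|\lesssim\frac{as}{b(x)},\qquad|\partial_r\sigma(b(x'))|\lesssim a\,\ell(s).
\]
The claim then follows from \eqref{V}, because $s\,b(x)^{\gamma-1}\lesssim s^\gamma$.

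Combining \eqref{damp} and \eqref{Sigma},
\[
\dot Y_W\le-\frac\varepsilon2aL\,(Y_W-C_\varepsilon I)+C_\varepsilon\Xi.
\]
Fix $t$. Since $I$ is nondecreasing, $(Y_W-C_\varepsilon I(t))_+$ has derivative at most $C_\varepsilon\Xi$ on $[0,t]$. So $Y_W(t)\le C_\varepsilon I(t)$, with a larger constant. Finally, $|V|\lesssim Nb^\gamma$ gives $|\Sigma|\lesssim aN\le\Xi$, and so $\|W(t)\|_\infty\lesssim I(t)$.
\end{proof}

We now prove Theorem \ref{main} through three claims. By Lemma \ref{necessary}, we may assume that the data are $\alpha$-admissible. Call a bounded weak solution \emph{regular} if $(F,G)$ is continuous and $(F(t),G(t),j)$ is $\gamma$-admissible, with $N_\gamma$ bounded, for some $\gamma>0$.

\medskip\noindent\textbf{Claim 1:} \emph{A regular solution $\Psi_1$ and a bounded weak solution $\Psi_2$ with the same data coincide.}

\begin{proof}
Constants here may depend on both solutions. Let $\psi=\Psi_2-\Psi_1$, let $\delta F$, $\delta G$ be the corresponding differences, and put $\mathcal{E}(t)=\B(\psi(t),\psi(t))$. For Lipschitz $\phi\in\Hilbert$,
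\begin{equation}\label{l}
\B(\psi(t),\phi)=l_t(\phi):=-\int_Q\delta F\,\phi+\sum_\zeta\int_\Omega\delta G_\zeta\,\phi(\cdot,\zeta).
\end{equation}
By Definition \ref{weak}, $l_t(\phi)=\int_0^t\dot l_s(\phi)\,ds$, where
\begin{align*}
\dot l_s(\phi)={}&-\int_Q\big(\delta F\,u_1+(F_2+\beta_0x_2)\grad^\perp\psi\big)\cdot\grad\phi\\
&+\sum_\zeta\int_{\Omega\times\{\zeta\}}\big(\delta G_\zeta\,u_1+G_{2,\zeta}\grad^\perp\psi\big)\cdot\grad\phi.
\end{align*}
Thus $\mathcal{E}(t')-\mathcal{E}(t)=\int_t^{t'}\dot l_s(\psi(t)+\psi(t'))\,ds$, and $\mathcal{E}$ is Lipschitz. The function $\grad\psi$ is bounded, and its time translations are continuous in space-time $L^1$, both in $Q$ and on the lids. Using $\grad^\perp\psi\cdot\grad\psi=0$, we find for almost every $t$ that
\[
\mathcal{E}'(t)=2\dot l_t(\psi(t))=2\,l_t(u_1\cdot\grad\psi),
\]
where $l_t$ is given by the integrals in \eqref{l}.

Fix $t$, and let $X_s$ be the flow of the autonomous Lipschitz field $u_1^\eta(t)$ from \eqref{ueta}. Then $\psi_s=\psi\circ X_s\in\Hilbert$. By \eqref{l}, $\psi$ minimizes $\frac12\B(\phi,\phi)-l_t(\phi)$, so
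\[
l_t(\psi_s-\psi)\le\tfrac12\big(\B(\psi_s,\psi_s)-\B(\psi,\psi)\big).
\]
The map $X_s$ preserves $z$ and volume. Theorem \ref{structure} gives $|\nabla X_s-\mathrm{Id}|\le C|s|\,\ell(b\circ X_s+\eta)+o(s)$ uniformly, with $C$ independent of $\eta$. After a change of variables, the right side is at most $C|s|\int_Q\ell(b)|\nabla\psi|^2+o(s)$. Also $(\psi_s-\psi)/s\to u_1^\eta\cdot\grad\psi$ weakly-$*$ in $L^\infty$, in $Q$ and on the lids. Letting $s\to0^\pm$ and then $\eta\to0$, we obtain
\[
|\mathcal{E}'|\le C\int_Q\ell(b)|\nabla\psi|^2\le C\ell(r)\mathcal{E}+Cr\ell(r)\qquad\text{for all }r>0.
\]
The last step splits $Q$ at $b=r$ and uses that $\nabla\psi$ is bounded. Take $r=\mathcal{E}$. Since $\mathcal{E}(0)=0$, Osgood's lemma gives $\mathcal{E}\equiv0$.
\end{proof}

\noindent\textbf{Claim 2:} \emph{Let $(f,g,j)$ be $\gamma$-admissible for every $\gamma<\alpha$, and let $N=N_{\alpha/4}(f,g)$. There is a regular solution on $[0,T]$, $T=c/N$, for which $N_\gamma$ is bounded for every $\gamma<\alpha$.}

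\begin{proof}
We may assume $N>0$. Let $C_1$ be the constant of Lemma \ref{transport} for $\varepsilon=1$, and set $R=2C_1N$. By Theorem \ref{structure} there is $C_*$ such that, whenever $N_\gamma\le R$, the velocity satisfies the bounds of that lemma with $a=A=H=C_*R$. Define
\[
\gamma(t)=\frac\alpha4-C_*Rt,\qquad T=\frac1{C_*R}\min\Big(\frac\alpha8,\frac{\log2}{2C_1}\Big).
\]
Now fix $\alpha/4<\gamma_1<\gamma_2<\alpha$. Choose $\varepsilon$ so small that $\tilde\gamma(t)=\gamma_2-\varepsilon C_*Rt\ge\gamma_1$ on $[0,T]$. Put $\tilde R=C_\varepsilon N_{\gamma_2}(f,g)$ and $K=2C_\varepsilon C_*R$.

Let $\mathbb{X}$ be the set of continuous pairs $(F,G)$ on $[0,T]$ such that, for each $t$, $(F(t),G(t),j)$ is $\tilde\gamma(t)$-admissible and
\begin{equation}\label{ball}
N_{\gamma(t)}(F(t),G(t))\le R,\qquad N_{\tilde\gamma(t)}(F(t),G(t))\le\tilde Re^{Kt}.
\end{equation}
This set is convex, closed in the uniform norm, and contains the constant path $(f,g)$. By interpolation, its elements are continuous in time with values in $C^0\times C^1$. So the associated $v$ and $\sigma$ are continuous. Let $\mathcal{S}(F,G)$ be the result of transporting the initial data by this velocity.

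Apply Lemma \ref{transport} with rate $1$ and $a=A=H=C_*R$. Then $y'\le2C_1C_*Ry$, so $y\le2C_1N=R$ on $[0,T]$. This is the first bound in \eqref{ball} for $\mathcal{S}(F,G)$. Apply the lemma again with rate $\varepsilon$, the same $a$ and $A$, and $H=C_*\tilde Re^{Kt}$. By the bound just proved,
\[
y(0)=\tilde R,\qquad y'\le\tfrac K2\big(y+\tilde Re^{Kt}\big),
\]
and hence $y\le\tilde Re^{Kt}$. Thus $\mathcal{S}(\mathbb{X})\subset\mathbb{X}$.

The velocities are uniformly bounded, so elements of $\mathcal{S}(\mathbb{X})$ are uniformly H\"older continuous in time as well as in space. Hence $\mathcal{S}(\mathbb{X})$ is precompact. Uniform convergence in $\mathbb{X}$ implies convergence in $C^0\times C^1$, uniformly in time. By Theorem \ref{structure} the velocities then converge uniformly, with a common log-Lipschitz modulus, and so do their flows. Therefore $\mathcal{S}$ is continuous.

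Schauder's fixed point theorem yields a regular solution with $N_{\gamma_1}$ bounded. The time $T$ does not depend on $\gamma_1$, and by Claim 1 neither does the solution.
\end{proof}

Iterating Claim 2 gives a solution on a maximal interval $[0,T^*)$ on which every $N_\gamma$, $\gamma<\alpha$, is locally bounded. This proves the lower bound on $T^*$, and (a) follows by interpolation. Claim 1 is (c).

By (a) and Theorem \ref{structure}, the functions $v$, $\sigma$ and $\lambda\partial_z\Psi$ are continuous in space and time. By interpolation, so are $\grad v$ and, for $r>0$, $\partial_r\sigma$. Hence $\grad^2\Psi$ and $\partial_z(\lambda\partial_z\Psi)=F-\lap\Psi$ are continuous off the wall, and $(E)$ holds pointwise. The flow is $C^1$ in $(x,t)$ off the wall, and $G$ is $C^1$ on $\bar\Omega\times[0,T^*)$. This gives (b). It remains to prove (d).

\medskip\noindent\textbf{Claim 3:} \emph{If $T^*<\infty$, then $\int_0^{T^*}\|\grad G\|_\infty\,dt=\infty$.}

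\begin{proof}
Suppose the integral is finite. Since $F$ and $G$ stay bounded, $a(t)=C(1+N_0(t))$ is integrable on $(0,T^*)$. Choose $\varepsilon$ so that $\gamma(t)=\alpha/2-\varepsilon\int_0^ta\ge\alpha/4$ for $t<T^*$. By Theorem \ref{structure}, Lemma \ref{transport} applies on each $[0,T]$, $T<T^*$, with
\[
A=Ca\log(e+N_{\gamma(t)}),\qquad H=CN_{\gamma(t)}.
\]
As $N_{\gamma(t)}\le y$, we get $y'\le C_\varepsilon a\,y\log(e+y)$. So $N_{\alpha/4}$ is bounded on $[0,T^*)$. Claim 2, applied at a time close to $T^*$, extends the solution past $T^*$. This is a contradiction.
\end{proof}

\section{Loss of Regularity at the Edges}

We first compute the evolution of the defects. Fix a lid $z=\zeta$, and parametrize $\partial\Omega$ by arclength $s$ in the direction of $\tau$. On the edge, let $U=u\cdot\tau$ and $\xi=\partial_nG_\zeta$, with initial values $U_0$ and $\xi_0$, and let $X(s,t)$ be the flow of $U$. The shear contributes only a function of $t$ to $U$. Thus $\partial_sU=\partial_s(v\cdot\tau)$ is continuous, and
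\begin{equation}\label{Xs}
\partial_sX=\exp\int_0^t\partial_sU(X,t')\,dt'=1+tU_0'(s)+o(t)\quad\text{as }t\to0,
\end{equation}
uniformly in $s$.

Along an interior trajectory, $\frac{d}{dt}\log b=(v\cdot\grad b)/b$. This quotient extends continuously to $\partial\Omega$, where it equals $-\partial_sU$ because $v$ is divergence-free and tangent. Hence, as the starting point tends to the boundary point $s$, the factor by which $b$ has changed tends to $1/\partial_sX$. Since $G_\zeta$ is transported and constant on $\partial\Omega$, it follows that $\xi(X,t)=\xi_0\,\partial_sX$. Changing variables,
\begin{equation}\label{kappa}
\kappa_\zeta(t)=\kappa_\zeta(0)+\int_{\partial\Omega}\xi_0\left((\partial_sX)^2-1\right)ds.
\end{equation}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
(i) By \eqref{flat} and \eqref{kappa}, both defects vanish for all time. Proposition \ref{edge} with $\gamma=\alpha/2$ bounds $\|u\|_{\Lip}$ on $[0,T]$. For $\gamma\in[\alpha/2,\alpha)$, apply Lemma \ref{transport} with $v=u$, $\sigma=0$, $a=0$ and $H=C(N_\gamma+\|\lambda j'\|_{C^\alpha})$. Since $\|\grad G\|_\infty$ is bounded on $[0,T]$, the resulting inequality for $y$ is linear, with constants independent of $\gamma$. Letting $\gamma\to\alpha$ bounds $N_\alpha$. Proposition \ref{edge} with $\gamma=\alpha$ gives the remaining bound.

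(ii) By \eqref{split} and \eqref{lower}, it suffices to arrange that $\kappa_\zeta(t)\ne0$ for small $t>0$. If $\kappa_\zeta(0)\ne0$, this holds by continuity for any $\varphi$ and $\eta$. Otherwise the failure of \eqref{flat} forces $\xi_0\not\equiv0$. If $\xi_0$ is not constant, \eqref{Xs} and \eqref{kappa} give
\[
\kappa_\zeta(t)=2t\int_{\partial\Omega}\xi_0U_0'\,ds+o(t).
\]
If $\xi_0$ is a nonzero constant, we use $\int_{\partial\Omega}\partial_sX\,ds=|\partial\Omega|$ to write
\[
\kappa_\zeta(t)=\xi_0\int_{\partial\Omega}(\partial_sX-1)^2\,ds=\xi_0t^2\int_{\partial\Omega}(U_0')^2\,ds+o(t^2).
\]
Let $\omega=\xi_0$ in the first case, and let $\omega$ be any nonconstant continuous function on $\partial\Omega$ in the second. In both cases it is enough that $\int_{\partial\Omega}\omega U_0'\ne0$.

Let $\varphi\in C_c^\infty(\Omega)$ have mean zero, and solve $\lap\psi=\varphi$ with $\psi|_{\partial\Omega}=0$. Then $\psi(x)$ solves $(E)$ with data $(\varphi,0,0)$. Adding $\eta\varphi$ to $f$ therefore adds $-\eta\partial_n\psi$ to $U_0$. In terms of the Poisson kernel $\Pi(x,s)$ of $\Omega$,
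\[
\int_{\partial\Omega}\omega\,\partial_s\partial_n\psi\,ds=\int_\Omega\varphi\,\Gamma,\qquad\Gamma(x)=\int_{\partial\Omega}\omega(s)\,\partial_s\Pi(x,s)\,ds.
\]
The harmonic function $\Gamma$ has boundary values $-\omega'$, a nonzero distribution of mean zero. So $\Gamma$ is not constant, and we can choose $\varphi$ with $\int_\Omega\varphi\Gamma\ne0$. Then $\int_{\partial\Omega}\omega U_0'$ is a nonconstant affine function of $\eta$, which vanishes only once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loss}]
Fix $x_*\in\partial\Omega$ and take
\[
f=|x-x_*|^\alpha-\beta_0x_2,\qquad g_0=b(x)|x-x_*|^\alpha,\qquad g_h=0,\qquad j=c_1+c_2\int_0^z\frac1\lambda.
\]
Choose $c_2$ so that $\kappa_0(0)\ne0$, and then $c_1$ so that \eqref{balance} holds. These data are $\alpha$-admissible, because $|\grad^mg_0|\lesssim|x-x_*|^{1+\alpha-m}$ for $m=1,2$.

Let $t>0$ be so small that $\kappa_0\ne0$ on $[0,t]$. Constants may now depend on $t$. On the bottom lid, let $x_*(\cdot)$ be the trajectory starting from $x_*$. For small $r>0$, let $y_r(\cdot)$ be the trajectory with $y_r(t)=x_*(t)-rn$. Since $(v\cdot\grad b)/b$ is bounded, $b(y_r)\approx r$ on $[0,t]$.

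Extend $s$ to a collar by nearest-point projection, so that $\tau\cdot\grad s=1+O(d)$. The difference $\delta=s(y_r)-s(x_*)$ satisfies $\delta(t)=0$ and
\[
\dot\delta=\sigma(b(y_r),0)-\sigma(0,0)+O(|\delta|+r).
\]
By \eqref{sigma} and \eqref{lower}, for small $r$ this has the form $\dot\delta=\theta_1\delta+\theta_2$, where $\theta_1$ is bounded and $\theta_2$ has a fixed sign with $|\theta_2|\approx r\ell(r)$. Integrating backward gives $|\delta(0)|\approx r\ell(r)$, and so $|y_r(0)-x_*|\gtrsim r\ell(r)$.

At time $t$ the two trajectories are at distance $r$. The functions $F+\beta_0x_2$ and $G_0$ vanish at $x_*(t)$. So does $\grad G_0$, because $\xi(X,t)=\xi_0\partial_sX$ and $\xi_0$ vanishes at $x_*$. On the other hand,
\[
(F+\beta_0x_2)(y_r(t),0,t)\gtrsim r^\alpha\ell(r)^\alpha,\qquad G_0(y_r(t),t)\gtrsim r^{1+\alpha}\ell(r)^\alpha.
\]
Letting $r\to0$ proves the theorem.
\end{proof}

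\section{Appendix}

\begin{proof}[Proof of \eqref{q} and \eqref{S}]
Extend $\lambda$ to an even, $2h$-periodic function. By Aronson's theorem \cite{aronson}, the heat kernel $\tilde q_t$ of $\partial_z(\lambda\partial_z)$ on $\mathbb{R}$ is bounded above and below by Gaussians of the form $Ct^{-1/2}e^{-|z-z'|^2/C't}$. The function $t|\partial_t\tilde q_t|$ has an upper bound of the same form \cite{davies}. Integrate $\partial_z(\lambda\partial_z\tilde q_t)=\partial_t\tilde q_t$ over the half-line from $z$ which avoids $z'$. This gives such a bound for $\sqrt t|\partial_z\tilde q_t|$. Summing over the reflections of $z'$ proves \eqref{q}.

The first estimate in \eqref{S} follows because $\partial_tq_t$ and $\partial_zq_t$ have integral zero in $z'$. For the second, use $\lambda\partial_zq_t(z,\zeta)=\int_\zeta^z\partial_tq_t(\cdot,\zeta)$ when $|z-\zeta|\le\sqrt t$, and \eqref{q} otherwise. The result is
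\[
|\partial_zq_t(z,\zeta)|\lesssim|z-\zeta|\,t^{-1}(1+t^{-1/2})e^{-|z-\zeta|^2/Ct},
\]
whose integral against $e^{-ct}dt$ is bounded uniformly in $z$.
\end{proof}

\begin{proof}[Proof of \eqref{P1}--\eqref{P3}]
For $t\le1$ and $m\le2$, the $x$-derivatives of order $m$ of the Dirichlet heat kernel are bounded by $Ct^{-1-m/2}e^{-|x-y|^2/Ct}$ \cite[Chapter IV, \S16]{lsu}. Together with exponential decay in $L^2$, this gives \eqref{P1}. It also reduces \eqref{P2} and \eqref{P3} to small $t$.

Let $G\in C^{1,\gamma}(\bar\Omega)$ vanish on $\partial\Omega$. Localize, flatten the boundary, reflect oddly, and mollify at scale $r$ with a radial kernel. This produces $G^r\in C^2(\bar\Omega)$, vanishing on $\partial\Omega$, with
\[
\|G-G^r\|_\infty+r^2\|G^r\|_{C^2}\lesssim r^{1+\gamma}\|G\|_{C^{1,\gamma}}.
\]
Write $\partial_tP_tG=P_t\lap G^r+\lap P_t(G-G^r)$ and take $r=\sqrt t$. This gives \eqref{P2} for $m=0$. The cases $m=1,2$ follow from the semigroup property and \eqref{P1}. Integrating \eqref{P2} with $\gamma=0$, $m=2$ over $(t,\infty)$ gives \eqref{P3} for $m=2$.

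Finally, comparison with the first eigenfunction gives $|P_tG|\lesssim\|G\|_{C^1}d$. The maximum principle for $P_tG(x+y)-P_tG(x)$ on $\Omega\cap(\Omega-y)$ then bounds this difference by $C\|G\|_{C^1}|y|$. This is \eqref{P3} for $m=1$.
\end{proof}

\end{document}
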